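# The stress transmission laws attainable by periodic granular arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static periodic arrays of rigid grains at minimal coordination are shown to realise every linear constitutive law for the stress, of any differential order, that admits a compressive uniform stress. The grains are frictionless, convex and arbitrarily close to equal spheres, and every contact force is repulsive. There are therefore infinitely many universality classes of stress transmission. They include the mixed classes conjectured by Ball and Grinev and, in the plane, classical elasticity. In three dimensions, purely algebraic laws that admit a compressive stress are shown to be hyperbolic, with exactly one exception up to a linear change of coordinates.

## 1 Introduction

Force balance supplies only $d$ equations for the $d(d+1)/2$ components of stress in a granular pile, and the form of the missing equations has long been disputed. Algebraic closures lead to propagation along characteristics [1], whereas elasticity leads to an elliptic problem. For rigid grains at minimal coordination the answer depends on the contact geometry alone. Ball and Grinev [2] examined periodic arrays of this kind and found three classes: general linear algebraic equations (GL), the special case of fixed principal axes (FPA), and first-order differential equations (DL). They conjectured that mixed classes exist in three dimensions.

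Later work supports algebraic closures and hyperbolic equations in the plane [3,4], and in three dimensions under an assumption of axial symmetry [3]. A mean-field calculation for rough planar grains gives a second-order elliptic law instead [5]. For periodic frameworks, the algebraic closure is dual to the soft strains of Guest and Hutchinson [6,7], whose signature decides the type of the planar equations [8]. Gradient corrections have been derived [9], and soft lattices have been classified by second-order homogenisation [10]. These studies start from a structure and find its law.

The converse problem has been studied for elastic composites and linkages, where very general elasticity tensors, energies and mechanisms can be synthesised [11–14]. Those constructions use members that carry tension, or limits of infinite elastic contrast. They do not produce packings of convex grains at minimal coordination.

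Here we solve the converse problem for such packings. We find that minimal coordination, convexity and repulsive contacts together place no restriction on the constitutive law of a compressed array. We then determine which algebraic laws in three dimensions are hyperbolic, without assuming any symmetry. The construction borrows two ideas: the straight lines of self-stress of the kagome and pyrochlore lattices [7], and the description of splitting force chains by a kinetic equation [15].

## 2 The Model

Take a periodic array of rigid frictionless grains in dimension $d\ge2$, and write
$$N=\tfrac12d(d+1),\qquad D=N-d .$$
Each grain gives $N$ equations of force and torque balance, and each contact gives one unknown. Minimal coordination is therefore $z=2N$, and $D$ constitutive equations are needed.

We consider regions free of body force, and Bloch solutions proportional to $e^{\xi\cdot x}$. Thus $\xi=ik$ stands for $\nabla$ and may be complex. The balance equations read $Q(\xi)\phi=0$, where $\phi$ lists the contact forces of one cell and $Q$ is square.

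At a contact $c$, let $F_c$ be the force of the first grain on the second, $b_c$ the vector from the first centre to the second, and $y_c$ the midpoint of the centres. For a cell of volume $V$ the stress amplitude is
$$\sigma=Z(\xi)\phi=\frac1V\sum_c e^{-\xi\cdot y_c}\,\mathrm{sym}(F_c\otimes b_c). \tag{1}$$
At $\xi=0$ this is the usual mean stress, with compression positive. We call a stress *compressive* if it is positive definite.

Let $P(\xi)$ be a $D\times N$ matrix of real polynomials of degree at most $m$, acting on symmetric tensors. We say that the array *obeys $P$ to order $m$* if row operations, analytic and invertible near $\xi=0$, turn $Q\phi=0$ into two groups of equations. The first group is $R(\xi)\phi=0$, where $R$ and $Z$ together form an invertible matrix. It gives every contact force in terms of $\sigma$. The second group is
$$\sigma\xi+O(|\xi|^2)\,\sigma=0,\qquad P(\xi)\sigma+O(|\xi|^{m+1})\,\sigma=0 . \tag{2}$$
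These are macroscopic force balance and the constitutive law $P(\nabla)\sigma=0$, obtained by exact elimination.

Our main result is proved in Sections 3 to 5.

**Result A.** *Let $P$ be any such matrix, and let $\sigma_0$ be a compressive stress with $P(0)\sigma_0=0$. For every sufficiently small grain spacing $\varepsilon$ there is a periodic array of smooth, strictly convex, non-overlapping frictionless grains, each with exactly $2N$ contacts, which obeys $P$ to order $m$. It carries $\sigma_0$ with every contact force strictly repulsive. The grains may be taken as close to equal spheres as desired, and their number per cell depends only on $d$ and $m$.*

The condition $P(0)\sigma_0=0$ is plainly necessary for the array to carry $\sigma_0$.

Suppose that the rows of $P$ are homogeneous, of degrees $m_1,\dots,m_D$. The unit of length is then immaterial. Let $p(\xi)$ be the determinant of the map $\sigma\mapsto(\sigma\xi,P(\xi)\sigma)$. If $p\not\equiv0$, equation (2) gives
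$$\det Q(\xi)=\text{const}\cdot p(\xi)+\text{higher terms},\qquad \deg p=d+\sum_t m_t , \tag{3}$$
with a nonzero constant. The law is *hyperbolic* if there is a real $\nu$ with $p(\nu)\neq0$ such that $\mu\mapsto p(k+\mu\nu)$ has only real zeros for every real $k$. In Section 7 we prove the following.

**Result B.** *In $d=3$, let three independent algebraic constitutive equations admit a compressive stress. They are hyperbolic unless a linear change of coordinates turns them into*
$$\sigma_{13}=\sigma_{23}=0,\qquad \sigma_{33}=\sigma_{11}+\sigma_{22}. \tag{4}$$
*The law (4) is not hyperbolic.*

## 3 Frictionless grains on straight force chains

We work with grains of unit spacing, and shrink the array by the factor $\varepsilon$ in the next section.

Use the principal axes of $\sigma_0$, with principal values $\pi_1\ge\dots\ge\pi_d>0$. Define vectors $u_0,\dots,u_d$ by their coordinates
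$$(u_i)_l=\frac1{\sqrt{l(l+1)}}\times\begin{cases}1&i<l,\\-l&i=l,\\0&i>l.\end{cases}$$
They form a regular simplex of edge $\sqrt2$, with $\sum u_i=0$ and $\sum u_i\otimes u_i=I$. Put $v_i=u_i/\sqrt2$.

Each of the $N$ pairs $f=\{i,j\}$, $i<j$, will be called a *family*, with unit vector $a_f=v_j-v_i$. Two families are *adjacent* if they share exactly one index. The two identities for the $u_i$ give, for any symmetric tensor,
$$\sigma=\sum_f\Phi_f\,a_f\otimes a_f,\qquad \Phi_f=-2\,u_i\cdot\sigma u_j . \tag{5}$$
The $\Phi_f$ are therefore coordinates on the space of stresses. Their values $\Phi_f^0$ at $\sigma_0$ are positive, because
$$u_i\cdot\sigma_0u_j=-\frac{\pi_j}{j+1}+\sum_{l>j}\frac{\pi_l}{l(l+1)}\le-\frac{\pi_j}{d+1}.$$

We centre the grains on the lattice $\Gamma$ generated by the $a_f$. It is triangular for $d=2$ and face-centred cubic for $d=3$. The nearest neighbours of $r$ are the $2N$ sites $r\pm a_f$, and all other sites are at distance at least $\sqrt2$. The contact between $r$ and $r+a_f$ is labelled $(r,f)$.

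Any lines of action close enough to the lines of centres can be realised by convex grains. On each prescribed line take the contact point $x_c$ nearest to the midpoint of the centres. Let $n_c$ be the unit vector along the line that points out of grain $r$. Give this grain the support function
$$h(n)=\tfrac12+\sum_c\zeta_c(n)\;n\cdot\left(x_c-r-\tfrac12n_c\right),\qquad |n|=1 . \tag{6}$$
Here the $\zeta_c$ are fixed smooth cut-offs with disjoint supports, equal to 1 near the respective directions $\pm a_f$.

Since $h$ is $C^2$-close to $\frac12$, it defines a smooth, strictly convex, nearly spherical body. Near $n_c$ this body coincides with a sphere passing through $x_c$ with normal $n_c$. Neighbours lie on opposite sides of their common tangent plane, so they touch only at $x_c$. Other pairs are too far apart to touch. We need therefore design only the lines of action.

Identify a point $x$ with $(x,1)\in\mathbb R^{d+1}$ and a vector $F$ with $(F,0)$. The force and torque of $F$ applied at $x$ are then the $N$ components of the *wrench* $x\wedge F$. Fix a small $\eta>0$ and put
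$$\ell_f^{\,r}=(r+\eta v_i)\wedge a_f=\eta^{-1}(r+\eta v_i)\wedge(r+\eta v_j). \tag{7}$$
These are unit forces along the edges of a small simplex inside grain $r$. Its vertices are a basis of $\mathbb R^{d+1}$, so the $\ell_f^{\,r}$ are a basis of the wrenches. Moreover $\ell_f^{\,r+a_f}=\ell_f^{\,r}$. If contact $(r,f)$ acts along $\ell_f^{\,r}$, the balance equations simply say that each force passes unchanged along its row of grains.

We shall perturb this array with a larger period. For a prime $q>d$, let $\Lambda$ be the kernel of the homomorphism
$$\Gamma\to(\mathbb Z/q)^2,\qquad v_j-v_i\mapsto(j-i,\;j^2-i^2)=(j-i)\,(1,\;i+j).$$
Adjacent families have linearly independent images, so a cell of $\Lambda$ contains $q^2$ grains. A row of contacts taken modulo $\Lambda$ will be called a *chain*. Each family has $q$ chains, and each chain has $q$ contacts. Two chains from adjacent families meet at exactly one grain of the cell. For a chain $w$ in family $f$ we write $a_w=a_f$.

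## 4 Frictionless grains on kinked force chains

A kink in a chain sheds force into the chains that cross it. We now show that the rates of shedding can be prescribed. Call a real matrix $M$, indexed by chains, *admissible* if

- $M_{ww'}=0$ unless $w=w'$ or the two chains belong to adjacent families, and
- force is conserved, that is,
$$\sum_wM_{ww'}\,a_w=0\quad\text{for every }w' . \tag{8}$$

Fix an admissible $M$ and a chain $w'$ in family $f$. Follow one of the rows that represent it, with unperturbed wrench $x\wedge a_f$. Its first-order variations form the space
$$\mathcal T=\{x\wedge\delta a+\delta x\wedge a_f:\ \delta a,\delta x\in\mathbb R^d\}.$$
This space contains every force applied at a point of the line. At each grain $r$ of the row, it therefore contains $\ell_g^{\,r}$ whenever $g$ is equal or adjacent to $f$.

Let $w(r,g)$ be the chain of family $g$ through $r$, and define the kinks
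$$\omega_{r,f}=-M_{w'w'}\,\ell_f^{\,r}-q\sum_{g\text{ adjacent to }f}M_{w(r,g)\,w'}\;\ell_g^{\,r}\ \in\mathcal T. \tag{9}$$
We seek $\Lambda$-periodic variations $\delta W_{r,f}\in\mathcal T$ with
$$\delta W_{r,f}-\delta W_{r-a_f,f}=\omega_{r,f}. \tag{10}$$

Equation (10) determines all the variations on the row from one initial value $\delta W$. Periodicity requires $(\tau-1)\delta W=\Omega$, where $\tau$ is translation by $qa_f$ and $\Omega$ is the sum of the next $q$ kinks. In one period every chain of an adjacent family is met exactly once. The force part of $\Omega$ is therefore $-q\sum_wM_{ww'}a_w=0$, and so $\Omega=y\wedge a_f$ for some vector $y$. Since $(\tau-1)(x\wedge\delta a)=q\,a_f\wedge\delta a$, the choice $\delta W=-x\wedge y/q$ works. We extend the solution to the other rows of the chain by $\Lambda$, and do the same for every chain.

Write $\delta W_{r,f}=x\wedge\delta a+\delta x\wedge a_f$, with $\delta a$ and $\delta x$ chosen linearly in $M$. Let the contact act along the line through $x+\varepsilon\,\delta x$ with direction $n_{r,f}=a_f+\varepsilon\,\delta a$, again extended periodically. Its wrench is
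$$W_{r,f}=(x+\varepsilon\,\delta x)\wedge n_{r,f}=\ell_f^{\,r}+\varepsilon\,\delta W_{r,f}+O(\varepsilon^2).$$
For small $\eta$, and then small $\varepsilon$, equation (6) supplies the grains.

Now shrink the array by the same factor $\varepsilon$. In a Bloch solution the force at $(r,f)$ is a fixed positive multiple of $e^{\varepsilon\xi\cdot r}\phi_{r,f}\,n_{r,f}$, with $\phi_{r,f}$ periodic. We choose the multiple so that (1) becomes
$$\sigma=\frac1q\sum_{r,f}e^{-\varepsilon\xi\cdot a_f/2}\,\phi_{r,f}\;\mathrm{sym}(n_{r,f}\otimes a_f). \tag{11}$$
The balance of grain $r$ is
$$\sum_f\left(\phi_{r,f}W_{r,f}-e^{-\varepsilon\xi\cdot a_f}\phi_{r-a_f,f}W_{r-a_f,f}\right)=0. \tag{12}$$
Writing $[\;\cdot\;]_g$ for the component along $\ell_g^{\,r}$ in the basis (7), the components of its left side are
$$E_{r,g}=\phi_{r,g}-\phi_{r-a_g,g}+\varepsilon(a_g\cdot\xi)\phi_{r-a_g,g}+\varepsilon\sum_f\left[\phi_{r,f}\,\delta W_{r,f}-\phi_{r-a_f,f}\,\delta W_{r-a_f,f}\right]_g+O(\varepsilon^2).$$

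For each chain $w$, in family $g$, keep $q-1$ of these equations and replace the last by
$$\bar E_w=\frac1{q\varepsilon}\sum_{r\in w}E_{r,g}.$$
For $\varepsilon>0$ this is an invertible row operation. The terms of order zero telescope in the sum, so the new system is analytic in $(\xi,\varepsilon,M)$, including at $\varepsilon=0$.

At $\varepsilon=0$ the retained equations say that $\phi_{r,g}$ has a constant value $\phi_w$ on each chain. By (9) and (10), the equations $\bar E_w=0$ then become
$$(a_w\cdot\xi)\,\phi_w=\sum_{w'}M_{ww'}\,\phi_{w'} . \tag{13}$$
The stress (11) reduces to (5), with $\Phi_f=\sum_{w\in f}\phi_w$. Equation (13) is a kinetic equation for force chains in which the collision matrix is at our disposal.

## 5 Frictionless grains with a prescribed constitutive equation

We first choose $M$ so that (13) gives the required law, and then remove the errors due to finite $\varepsilon$.

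Let $t$ run over the $D$ families $\{i,j\}$ with $1\le i<j\le d$. Each labels a triangle of mutually adjacent families, with
$$a_{ij}+a_{0i}-a_{0j}=0 .$$
We write this relation as $\sum_gs_{tg}a_g=0$, so that $s_{tt}=1$. For each family $f$ fix a triangle $t(f)$ containing it, and put $s_f=s_{t(f)f}=\pm1$. Necessarily $t(f)=f$ when $0\notin f$.

We give the chains three roles. Each family has one *main chain*. Each family $t$ also has one *read-out*, whose force is denoted $\rho_t$. All other chains are *filters*. We prescribe the rows of (13) for a filter $w$ in family $f$, and for a read-out, to be
$$(a_f\cdot\xi)\,\phi_w=s_f(\phi_w-\chi_w), \tag{14}$$
$$(a_t\cdot\xi)\,\rho_t=-\rho_t+\sum_w\theta_{tw}\,\phi_w . \tag{15}$$
The filters are ordered. The input $\chi_w$ is either $\lambda\Phi_g$, with $g$ adjacent to $f$ and $\lambda>0$ a constant, or the force in an earlier filter of an adjacent family. The sum in (15) is over the filters of families adjacent to $t$, and the weights $\theta_{tw}$ are free.

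The main rows are used to conserve force. For a chain $w'$ in family $f$ we require
$$\sum_{w\in g}M_{ww'}=c_{w'}\,s_{t(f)g}\quad\text{for every family }g, \tag{16}$$
where $c_{w'}=1,-1,0$ for a filter, a read-out and a main chain respectively. If $g$ is adjacent to $f$, this fixes the entry in the main row of $g$. For every other $g$, including $g=f$, it already holds with that entry equal to zero. The triangle relation then gives (8). Thus $M$ is admissible, and it is affine in $\theta$.

Treat the $\Phi_g$ as the independent variables. Equation (14) gives
$$\phi_w=X_f\,\chi_w,\qquad X_f=(1-s_f\,a_f\cdot\xi)^{-1}.$$
Hence each filter force is a known linear function of the $\Phi_g$, independent of $\theta$. Summing (13) over family $t$, and using (15) and (16), we obtain the constitutive equations
$$C_t\equiv(a_t\cdot\xi)\,\Phi_t-\sum_{w\in\mathcal F_t}\phi_w+\frac{1}{1+a_t\cdot\xi}\sum_w\theta_{tw}\,\phi_w=0. \tag{17}$$
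Here $\mathcal F_t$ is the set of filters whose family has $t(f)=t$.

We claim that, with enough filters, the weights control every Taylor coefficient of $C_t$ up to degree $m$. Fix $g$ and $t$. Take a walk $f_1,\dots,f_n$ through successively adjacent families, with $f_1$ adjacent to $g$ and $f_n$ adjacent to $t$, which visits every family. A series of filters along this walk supplies the read-out with
$$\lambda\,X_{f_1}\cdots X_{f_n}\,\Phi_g .$$
Inserting a detour $f\to f'\to f$ multiplies this by $X_fX_{f'}$. By taking linear combinations of walks with detours, we can multiply it by any polynomial in the functions
$$X_fX_{f'}-1=(s_fa_f+s_{f'}a_{f'})\cdot\xi+O(|\xi|^2),\qquad f,f'\text{ adjacent}.$$

The pairwise sums of three vectors span the same space as the vectors themselves. Applying this to each triangle shows that the linear parts above span all linear forms in $\xi$. Some $d$ of these functions are therefore local coordinates at $\xi=0$, and polynomials in them reproduce any Taylor polynomial of degree $m$. The remaining factors $\lambda X_{f_1}\cdots X_{f_n}$ and $(1+a_t\cdot\xi)^{-1}$ do not vanish at $\xi=0$. This proves the claim.

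Finitely many walks suffice, and their choice depends only on $d$ and $m$. Take the prime $q$ large enough to hold all their filters, and make each spare chain a filter with an input of the form $\lambda\Phi_g$. The map from $\theta$ to the Taylor coefficients of $(C_t)$ up to degree $m$ is then affine and onto. We choose $\theta^0$ so that these coefficients are those of $P(\xi)\sigma$.

Next consider the signs of the forces at $\xi=0$ and $\sigma=\sigma_0$. Each filter carries $\lambda\Phi_g^0>0$ for some $g$. Since $P(0)\sigma_0=0$, equation (17) holds and gives
$$\rho_t=\sum_{w\in\mathcal F_t}\phi_w>0 .$$
All these forces are of order $\lambda$, however large $\theta^0$ may be. The main chains therefore carry $\Phi_f^0-O(\lambda)$. We fix $\lambda$, before choosing $\theta^0$, so small that these forces are positive too.

We now return to $\varepsilon>0$. Let $R$ consist of the retained equations $E_{r,g}$ and the $\bar E_w$ of the filters and read-outs. For the other $N$ equations we may take
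$$G_f=\sum_{w\in f}\bar E_w .$$
At $(\xi,\varepsilon,\theta)=(0,0,\theta^0)$, the conditions $R\phi=0$ and $\sigma=0$ force the filters, the read-outs and the main chains to vanish in turn. The square matrix formed by $R$ and $Z$ thus has an analytic inverse near that point.

Subtracting multiples of the rows of $R$ now turns $G_t$ into an expression $C_t(\xi;\varepsilon,\theta)$ that is linear in $\sigma$ and analytic in its three arguments. At $\varepsilon=0$ it is (17). The derivative of its Taylor coefficients up to degree $m$ with respect to $\theta$ is therefore onto. By the implicit function theorem there are real weights $\theta(\varepsilon)\to\theta^0$ for which, at every small $\varepsilon$,
$$\big(C_t(\xi;\varepsilon,\theta(\varepsilon))\big)_t=P(\xi)\sigma+O(|\xi|^{m+1})\,\sigma . \tag{18}$$
This is the second equation of (2).

Since the $a_{0j}$ form a basis, the last $d$ equations $G_{0j}$ may be replaced by $\sum_fa_fG_f$. Up to the factor $q\varepsilon$, this is the force part of (12) summed over the cell:
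$$\sum_fa_fG_f=\frac1{q\varepsilon}\sum_{r,f}\left(1-e^{-\varepsilon\xi\cdot a_f}\right)\phi_{r,f}\,n_{r,f}=T\xi+O(|\xi|^2)\,\phi,$$
where $T=q^{-1}\sum_{r,f}\phi_{r,f}\,n_{r,f}\otimes a_f$. By (11), the symmetric part of $T$ is $\sigma+O(|\xi|)\phi$.

At $\xi=0$, the torques in (12), each taken about its own grain centre, sum to $\sum\phi_{r,f}\,a_f\wedge n_{r,f}$. The antisymmetric part of $T$ is therefore a combination of the balance equations, up to $O(|\xi|)\phi$. Removing its product with $\xi$ is a row operation of the form $I+O(|\xi|)$, which is invertible near $\xi=0$. It leaves $\sigma\xi+O(|\xi|^2)\phi=0$. Eliminating $\phi$ by means of $R$ gives the first equation of (2).

Finally, $\sigma_0$ satisfies (2) at $\xi=0$. The forces determined by $R\phi=0$ and $Z\phi=\sigma_0$ are thus an exact periodic equilibrium. They are continuous in $\varepsilon$ and positive at $\varepsilon=0$, so they are positive for small $\varepsilon$. This completes the proof of Result A.

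## 6 Grains with friction in $d=2$

In the plane the construction carries over to perfectly rough grains. Use (6) to move both surfaces at each contact back along the line of action by the same small distance, and insert a small disc in the gap. For each original grain there are now four grains and six contacts. The mean coordination number is 3, the minimal value with friction.

The three balance equations of a disc force its two contact forces to be equal, opposite and directed along the old line of action. Eliminating them returns the frictionless equations, with the same repulsive forces. The amplitude (1) changes only by a factor $I+O(|\xi|)$, which does not alter the leading term of any equation. Every homogeneous planar law that admits a compressive stress is therefore also the long-wavelength law of an array of rough convex grains.

## 7 Algebraic constitutive equations in $d=3$

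This section applies to any array in the class GL, with or without friction. Let $\mathcal S$ be the three-dimensional space of allowed stresses, with basis $S_1,S_2,S_3$. Up to a constant,
$$p(k)=\det[S_1k,\;S_2k,\;S_3k].$$
This is the Jacobian cubic of a net of conics. Such nets and their determinantal curves are classical [16], and the same cubic governs the isometric embedding of three-manifolds [17]. We give a direct argument that includes all the degenerate cases.

A linear change of coordinates acts by $\sigma\mapsto L\sigma L^{T}$ and preserves hyperbolicity. Since $\mathcal S$ contains a compressive stress, we may assume that it is spanned by $I$, $A$ and $B$. Put
$$A_\alpha=A\cos\alpha+B\sin\alpha ,$$
which is never a multiple of $I$. A real $k\ne0$ satisfies $p(k)=0$ exactly when it is an eigenvector of some $A_\alpha$. There are three cases.

*Some $A_\alpha$ has a double eigenvalue.* Then $\mathcal S$ contains a tensor of rank one, and after a rotation we may take $A=e_3\otimes e_3$. This gives
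$$p=-k_3\left[B_{12}(k_1^2-k_2^2)+(B_{22}-B_{11})k_1k_2+(B_{23}k_1-B_{13}k_2)k_3\right].$$
The quadratic form in brackets is nonzero, because $B$ is independent of $I$ and $A$. It is traceless, and hence indefinite. An indefinite form in three variables is either Lorentzian or a product of two real linear forms, so it is hyperbolic for an open set of directions $\nu$. Any such $\nu$ with $\nu_3\neq0$ serves for $p$.

*Every $A_\alpha$ has simple eigenvalues, and $A$ and $B$ share an eigenvector.* Take this vector to be $e_3$, and subtract multiples of $I$ so that $Ae_3=Be_3=0$. Zero is a simple eigenvalue, so the upper $2\times2$ block of every $A_\alpha$ is invertible. These blocks span a plane $\{Y:\operatorname{tr}(HY)=0\}$ of symmetric matrices. The plane contains no nonzero $u\otimes u$, so $H$ is definite.

Normalise $\operatorname{tr}H=1$. Then $\mathcal S$ is given by
$$\sigma_{13}=\sigma_{23}=0,\qquad\sigma_{33}=\sum_{i,j\le2}H_{ij}\sigma_{ij}.$$
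The change of coordinates $H^{1/2}\oplus1$ turns this into (4). For that law $p\propto k_3(k_1^2+k_2^2)$, and the quadratic factor rules out hyperbolicity.

*Every $A_\alpha$ has simple eigenvalues, and there is no common eigenvector.* The top eigenvector of $A_\alpha$, for $\alpha$ modulo $2\pi$, traces a closed curve $K_+$ in the projective plane. This curve includes the bottom eigenvectors, since $A_{\alpha+\pi}=-A_\alpha$. The middle eigenvector, for $\alpha$ modulo $\pi$, traces a second closed curve $K_0$. No direction is an eigenvector for two values of $\alpha$ that differ modulo $\pi$. The real zeros of $p$ therefore form two disjoint simple closed curves. In particular $p\not\equiv0$.

Two non-contractible closed curves in the projective plane always meet. One of our curves is therefore contractible, and bounds a disc. Choose $\nu$ inside this disc with $p(\nu)\ne0$. A projective line is not contractible, so every line through $\nu$ leaves the disc and meets its boundary at least twice.

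If the other curve also bounded a disc, a line through $\nu$ and an interior point of that disc would contain four zeros of $p$. The cubic would vanish on the whole line, contrary to $p(\nu)\neq0$. The other curve is thus non-contractible, and meets every line. Every line through $\nu$ consequently contains three distinct real zeros, and $p$ is strictly hyperbolic. This completes the proof of Result B.

The third case is open, and it splits according to which curve is contractible. The distinction is intrinsic, since $K_+$ consists of the kernels of the singular semidefinite stresses in $\mathcal S$. Both possibilities occur. Take $A=\mathrm{diag}(1,-1,0)$, and specify the symmetric matrix $B$ by its nonzero entries.

- If $B_{12}=B_{23}=1$, the middle eigenvector is $(\sin\alpha,-\cos\alpha,-\sin\alpha)$. So $K_0$ is a line and $K_+$ is contractible.
- If $B_{12}=1$ and $B_{13}$ is small and nonzero, $K_+$ is a small deformation of the line $k_3=0$. So $K_0$ is contractible.

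## 8 Discussion

We have shown that the gradient expansion of the constitutive equations of a compressed array can be prescribed at will, to any finite order. In particular, for any non-negative integers $m_{ij}$, the equations
$$\partial_1^{\,m_{ij}}\sigma_{ij}=0,\qquad 1\le i<j\le d, \tag{19}$$
are the long-wavelength law of a cohesionless array under isotropic pressure. Here $p=\pm\,\xi_1^{\sum m_{ij}}\,\xi_1\cdots\xi_d$. By (3), the sum of the orders is fixed by the order to which $\det Q$ vanishes at $\xi=0$, so it is a property of the array. The classes GL, FPA and DL are thus the first members of an infinite list.

In three dimensions, any number of the three equations (19) may be algebraic. The space of uniform stresses can therefore have dimension 3, 4, 5 or 6. This establishes both kinds of mixed class conjectured in [2], with differential equations of arbitrary orders. One such case is implicit in [2] itself, since the vector equation given there for the displaced diamond array has only two independent components.

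In two dimensions the choice $P(\xi)\sigma=(\xi\cdot\xi)\operatorname{tr}\sigma$ gives
$$\nabla\cdot\sigma=0,\qquad\nabla^2\operatorname{tr}\sigma=0 . \tag{20}$$
These are the stress equations of isotropic elasticity. They were obtained for rigid grains in a mean-field approximation in [5]. Here they are the exact long-wavelength equations of particular packings, with or without friction. Minimal coordination and repulsive contacts therefore do not imply hyperbolic transmission.

Compression does imply it for algebraic laws in three dimensions, apart from (4). A hyperbolic polynomial has a fundamental solution supported in a proper convex cone [18]. By Cramer's rule, the continuum response to a point force can then be confined to such a cone. By Result A, the exceptional law and both types of strictly hyperbolic law all occur in cohesionless arrays.

The results have definite limits. Our differential laws are obtained by tuning finitely many geometrical parameters, and we do not claim that they survive disorder or arise by deposition. Body forces add source terms to them, which we have not prescribed. As in [2], we have treated equilibrium and not stability under finite displacements. Arrays with periodic force states of zero mean stress need variables besides $\sigma$, and lie outside the description (2). Whether Result A holds for rough grains in three dimensions remains open.
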